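\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[english]{babel}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Iterates of composition operators on Gelfand-Shilov spaces via Cauchy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ariza, Fern\'andez and Galbis: for a polynomial $\psi$ of degree at least two, the iterates of $C_\psi$ are equicontinuous from $\cS_\omega(\R)$ to $\cS_\sigma(\R)$, where $\sigma(t)=\omega(t^{1/a})$ and $a>2$, exactly when $\psi$ has no real fixed point. Cauchy's inequality on a small disc replaces Fa\`a di Bruno's formula and all the combinatorics. The proof does not need the original assumption that $\omega$ is subadditive, and it gives the convergence of the Neumann series at the same time. We also show that the theorem fails for $a=2$, a case which those authors left open.
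\end{abstract}

\section{Introduction}

The classes $\cS_\omega(\R)$, which go back to Bj\"orck \cite{bjorck}, consist of Schwartz functions whose smoothness and decay are measured by a weight $\omega$. Composition with a polynomial $\psi$ does not preserve them in general, but for subadditive $\omega$ and non-constant $\psi$ the operator $C_\psi f=f\circ\psi$ takes $\cS_\omega(\R)$ into the class with weight $\omega(t^{1/2})$ \cite[Theorem 4.4]{jmaa}. One may then ask for estimates that hold uniformly for all the iterates of $C_\psi$.

Let $\psi$ have degree at least two. Fern\'andez, Galbis and Jord\'a \cite[Theorem 3.11]{fgj} showed that the iterates of $C_\psi$ are equicontinuous on the Schwartz class $\cS(\R)$ if and only if $\psi$ has no fixed point; see \cite{ajk} for weighted operators. Ariza, Fern\'andez and Galbis \cite[Theorem 3.3]{afg} obtained the same characterization for equicontinuity from $\cS_\omega(\R)$ to $\cS_\sigma(\R)$, with $\omega$ subadditive, $\sigma(t)=\omega(t^{1/a})$ and $a>2$. Their proof, the only one we know of, has two stages. First the derivatives of the iterates of $\psi$ are bounded by an induction that uses Fa\`a di Bruno's formula and three combinatorial lemmas. These bounds are then inserted in the proof of \cite[Proposition 4.1]{jmaa}, which needs Fa\`a di Bruno's formula again and an estimate for subadditive weights from \cite{fg}. The tools of the second stage also underlie the work of Albanese and Ariza \cite{aa} on the weaker property of topologizability.

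The purpose of this note is to give a proof that avoids both stages. A polynomial multiplies small relative errors by at most a constant $L$, so its $m$-th iterate is under control on complex discs of radius $L^{-m}$. After replacing $f$ by a Taylor polynomial, Cauchy's inequality on such a disc bounds the derivatives of $C_\psi^mf$ directly. The price is a factor $L^m$ for each derivative, and this is negligible against the size of the orbits when there is no fixed point. Section \ref{sec:polynomials} proves these two facts. Section \ref{sec:power} deduces the theorem, for an arbitrary weight (Theorem \ref{th:main}), using no result from the papers above. Section \ref{sec:limit} is not needed for the theorem; it gives a negative answer to the question in \cite[Section 3]{afg} of whether $a=2$ is allowed.
\par\medskip
We close the introduction with the definitions, which are those used in \cite{afg}. The notion of weight is due to Braun, Meise and Taylor \cite{bmt}.

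\begin{definition}
A weight is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\le K(\omega(t)+1)$ for some $K\ge1$ and all $t\ge0$,
\item[$(\beta)$] $\int_0^\infty\omega(t)(1+t^2)^{-1}\,dt<\infty$,
\item[$(\gamma)$] $\log(1+t^2)=o(\omega(t))$ as $t\to\infty$,
\item[$(\delta)$] $\varphi_\omega(t)=\omega(e^t)$ is convex.
\end{itemize}
\end{definition}

Note that $\omega(t)=o(t)$, because $\omega(t)/t\le\int_t^\infty\omega(u)u^{-2}\,du$. Let $\varphi_\omega^*(s)=\sup_{t\ge0}(st-\varphi_\omega(t))$. For $x\in\R$, $\lambda>0$ and $s\ge0$ we write
$$
\jp{x}=1+|x|,\qquad W_\lambda(s)=\exp\left(\lambda\varphi_\omega^*(s/\lambda)\right)=\sup_{t\ge1}\,t^se^{-\lambda\omega(t)}.
$$
The function $W_\lambda$ is positive and non-decreasing.

\begin{definition}
$\cS_\omega(\R)$ is the Fr\'echet space of all $f\in C^\infty(\R)$ such that
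$$
\|f\|_{\omega,\lambda}=\sup_{x\in\R}\ \sup_{n,q\in\N_0}\frac{\jp{x}^q|f^{(n)}(x)|}{W_\lambda(n+q)}<\infty\qquad\mbox{for all }\lambda>0.
$$
For $\omega(t)=t^{1/d}$, $d>1$, this is the Gelfand-Shilov space $\Sigma_d(\R)$.
\end{definition}

If $\sigma(t)=\omega(t^{1/a})$, the substitution $t\mapsto t^a$ shows that $\|f\|_{\sigma,\lambda}$ is given by the same formula with denominator $W_\lambda(a(n+q))$. Throughout, $\psi$ has real coefficients, fixed points are real, and $\psi_m$ is the $m$-th iterate of $\psi$, so that $C_\psi^m=C_{\psi_m}$. We agree that $\psi_0(x)=x$ and $0^0=1$.

\section{Two estimates on iterated polynomials}\label{sec:polynomials}

The first estimate says that, without fixed points, the orbits outgrow every geometric sequence. As in \cite[Proposition 2.4]{afg}, the reason is that $\psi(x)-x$ stays away from zero.

\begin{lemma}\label{lem:escape}
Let $\psi$ be a polynomial of degree at least two without fixed points. For every $B\ge1$ there is $C\ge1$ such that
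$$
B^m\jp{x}\le C\jp{\psi_m(x)}\qquad\mbox{for all }x\in\R,\ m\in\N_0.
$$
\end{lemma}
\begin{proof}
Choose $R>0$ such that $B\jp{u}\le\jp{\psi(u)}$ for $|u|>R$. For $|u|\le R$ the same inequality holds with an extra factor $B\jp{R}$ on the right. The polynomial $\psi(u)-u$ has no real zero, so it has constant sign and modulus at least some $\delta>0$. Hence every orbit has at most $\nu=1+2R/\delta$ terms in $[-R,R]$. Multiplying the inequalities along the orbit of $x$ gives the claim with $C=(B\jp{R})^\nu$.
\end{proof}

The second estimate holds whether or not there are fixed points. Its last step is a form of the classical method of majorants. Cauchy's inequality on small discs is also used by Ariza \cite[Section 3]{ariza}, for a single non-polynomial symbol and in combination with Fa\`a di Bruno's formula.

\begin{proposition}\label{prop:cauchy}
For every non-constant polynomial $\psi$ there is $L\ge1$ such that, for all $f\in C^\infty(\R)$, $m,n\in\N_0$ and $x\in\R$,
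$$
|(f\circ\psi_m)^{(n)}(x)|\le L^{mn}\sum_{k=0}^n\frac{n!}{k!}\,\jp{y}^k|f^{(k)}(y)|,\qquad\mbox{where }y=\psi_m(x).
$$
\end{proposition}
\begin{proof}
Let $N$ be the degree of $\psi$. As $\psi^{(j)}$ has degree $N-j$, there is $L\ge1$ with
$$
\sum_{j=1}^N\frac{|\psi^{(j)}(u)|}{j!}\,\jp{u}^j\le L\jp{\psi(u)}\qquad\mbox{for all }u\in\R.
$$
By Taylor's formula, for $u\in\R$, $w\in\mathbb{C}$ and $0\le\theta\le1$,
$$
|w-u|\le\theta\jp{u}\quad\Longrightarrow\quad|\psi(w)-\psi(u)|\le L\theta\jp{\psi(u)}.
$$
Applying this $m$ times, with $\theta=L^{-m},\dots,L^{-1}$, we get
\begin{equation}\label{eq:disc}
|\psi_m(z)-y|\le\jp{y}\qquad\mbox{for all }z\in\mathbb{C}\mbox{ with }|z-x|\le L^{-m}.
\end{equation}
Let $P(w)=\sum_{k=0}^nf^{(k)}(y)(w-y)^k/k!$. The derivatives of $f$ and $P$ at $y$ agree up to order $n$, so $(f\circ\psi_m)^{(n)}(x)=(P\circ\psi_m)^{(n)}(x)$ by the chain rule. On the disc in (\ref{eq:disc}), the polynomial $P\circ\psi_m$ has modulus at most $\sum_{k=0}^n|f^{(k)}(y)|\jp{y}^k/k!$. Cauchy's inequality on this disc gives the result.
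\end{proof}

\section{Equicontinuous iterates of composition operators}\label{sec:power}

The following inequality combines standard properties of weights (compare \cite{bmt} and \cite[Lemma 3.3]{jmaa}). It is all we need to know about $\omega$.

\begin{lemma}\label{lem:weight}
Let $\omega$ be a weight. Given $\lambda>0$ and $A\ge1$, there are $\mu,D>0$ such that
$$
A^ss^j\,W_\mu(s-j+2)\le D\,W_\lambda(s)\qquad\mbox{for all real }0\le j\le s.
$$
\end{lemma}
\begin{proof}
By $(\alpha)$ and $(\gamma)$ there are $\mu,D_1>0$ with $u^2e^{-\mu\omega(u)}\le D_1e^{-\lambda\omega(2Au)}$ for $u\ge1$. Since $\omega(s)=o(s)$, there is $D_2$ with $e^{\mu\omega(s)}\le D_22^s$ for $s\ge0$. Given $t\ge1$, put $u=\max(s,t)$. Then $\omega(u)\le\omega(s)+\omega(t)$, and so
\begin{align*}
A^ss^jt^{s-j+2}e^{-\mu\omega(t)}&\le A^su^{s+2}e^{-\mu\omega(u)}e^{\mu\omega(s)}\\
&\le D_1D_2(2Au)^se^{-\lambda\omega(2Au)}\le D_1D_2W_\lambda(s).
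\end{align*}
Now take the supremum over $t$.
\end{proof}

We will test the operators on the Gaussian $g(x)=e^{-x^2}$, which belongs to every $\cS_\omega(\R)$. Indeed, there is a constant $c$ such that $|e^{-z^2}|\le ce^{-\jp{x}}$ whenever $x\in\R$ and $|z-x|=1$, so that
\begin{equation}\label{eq:gauss}
|g^{(n)}(x)|\le c\,n!\,e^{-\jp{x}}.
\end{equation}
Thus $\jp{x}^q|g^{(n)}(x)|\le c\,n!\,q!\le c\,s^s$ for $s=n+q$, and $s^s/W_\lambda(s)$ is bounded by Lemma \ref{lem:weight} with $j=s$.
\par\medskip
For subadditive weights the next statement is \cite[Theorem 3.3]{afg}. The new part of the proof is $(3)\Rightarrow(1)$. For $(2)\Rightarrow(3)$ we use the idea of \cite{fgj,afg}, which is to look at the boundary of the set of escaping points, in the form of a connectedness argument.

\begin{theorem}\label{th:main}
Let $\omega$ be a weight, $a>2$ and $\sigma(t)=\omega(t^{1/a})$. For a polynomial $\psi$ of degree at least two, the following are equivalent:
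\begin{enumerate}
\item $(C_{\psi_m})_m$ is an equicontinuous sequence in $\mathcal{L}(\cS_\omega(\R),\cS_\sigma(\R))$.
\item $(C_{\psi_m})_m$ is an equicontinuous sequence in $\mathcal{L}(\cS_\omega(\R),\cS(\R))$.
\item $\psi$ has no fixed point.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. The inclusion $\cS_\sigma(\R)\subset\cS(\R)$ is continuous.
\par\medskip
$(2)\Rightarrow(3)$. Choose $R>0$ such that $|\psi(x)|\ge2|x|$ for $|x|>R$. The set
$$
U=\{x\in\R:\ |\psi_m(x)|\to\infty\}=\bigcup_m\{x\in\R:\ |\psi_m(x)|>R\}
$$
is open and non-empty. It is also the set where $g\circ\psi_m$ tends to zero. By (2) these functions have a common Lipschitz constant $M$, so $\limsup_mg(\psi_m(x))\le M\operatorname{dist}(x,U)$ for every $x$, and $U$ is closed. Hence $U=\R$, and there is no fixed point.
\par\medskip
$(3)\Rightarrow(1)$. Take $L$ from Proposition \ref{prop:cauchy}, fix any $B\ge L^{1/(a-2)}$, and take $C$ from Lemma \ref{lem:escape}. Given $\lambda>0$, take $\mu$ and $D$ from Lemma \ref{lem:weight} with $A=2C$.

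Let $f\in\cS_\omega(\R)$, $x\in\R$ and $m,n,q\in\N_0$, and put $y=\psi_m(x)$ and $s=an+q$. By Lemma \ref{lem:escape}, both $B^m$ and $\jp{x}$ are at most $C\jp{y}$, and hence $L^m\le(C\jp{y})^{a-2}$. Therefore, for $0\le k\le n$,
\begin{align*}
B^m\jp{x}^qL^{mn}\jp{y}^k|f^{(k)}(y)|&\le(C\jp{y})^{s-n+1}|f^{(k)}(y)|\\
&\le C^{s+1}\,W_\mu(s-n+k+2)\,\|f\|_{\omega,\mu},
\end{align*}
where in the last step the exponent of $\jp{y}$ was rounded up to an integer. We insert this in Proposition \ref{prop:cauchy}, write $j=n-k$, and use $n!/k!\le s^j$. By Lemma \ref{lem:weight} and $n+1\le2^s$,
\begin{align*}
B^m\jp{x}^q|(f\circ\psi_m)^{(n)}(x)|&\le C^{s+1}\|f\|_{\omega,\mu}\sum_{j=0}^ns^j\,W_\mu(s-j+2)\\
&\le CD\,W_\lambda(s)\,\|f\|_{\omega,\mu}.
\end{align*}
Since $s\le a(n+q)$, we conclude that
\begin{equation}\label{eq:decay}
\|f\circ\psi_m\|_{\sigma,\lambda}\le CD\,B^{-m}\|f\|_{\omega,\mu}\qquad\mbox{for all }f\in\cS_\omega(\R),\ m\in\N_0.
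\end{equation}
As $B\ge1$ and $\lambda$ is arbitrary, the operators $C_{\psi_m}$ map $\cS_\omega(\R)$ into $\cS_\sigma(\R)$ and are equicontinuous.
\end{proof}

The same estimate contains the result on the resolvent in \cite[Proposition 4.3]{afg}, again without subadditivity.

\begin{corollary}
Let $\omega$, $\sigma$ and $\psi$ be as in Theorem \ref{th:main}, and assume that $\psi$ has no fixed point. For every complex $\zeta\ne0$, the Neumann series $\sum_{m\ge0}\zeta^{-m-1}C_{\psi_m}$ converges, uniformly on bounded sets, to an operator in $\mathcal{L}(\cS_\omega(\R),\cS_\sigma(\R))$.
\end{corollary}
\begin{proof}
In (\ref{eq:decay}) we may take $B>1/|\zeta|$.
\end{proof}

\section{The limit exponent}\label{sec:limit}

For $\omega(t)=(\max\{0,\log t\})^p$, $p>1$, the weight $\sigma$ is a multiple of $\omega$, and the value of $a$ does not matter. For the spaces $\Sigma_d(\R)$ we now show that $a>2$ is necessary, although each $C_{\psi_m}$ maps $\Sigma_d(\R)$ into $\Sigma_{2d}(\R)$. As in \cite[Section 3]{jmaa}, we place test functions at the images of points where the symbol has a large derivative. Instead of the Borel map used there, we rely on Kolmogorov's inequality \cite{kolmogorov}: if $n\ge2$ and $h:\R\to\R$ has bounded continuous derivatives of orders $0,\dots,n$, then
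\begin{equation}\label{eq:kolmogorov}
\|h'\|_\infty\le\frac{\pi}{2}\,\|h\|_\infty^{1-1/n}\,\|h^{(n)}\|_\infty^{1/n}.
\end{equation}

\begin{proposition}
Let $d>1$ and let $\psi$ be any polynomial of degree at least two. Then $(C_{\psi_m})_m$ is not equicontinuous in $\mathcal{L}(\Sigma_d(\R),\Sigma_{2d}(\R))$.
\end{proposition}
\begin{proof}
Put $\omega(t)=t^{1/d}$ and $\sigma(t)=t^{1/(2d)}$. For real $y$ with $|y|\ge1$ let
$$
f_y(u)=\sin(y(u-y))\,g(u-y),
$$
so that $|f_y|\le1$ and $f_y'(y)=y$. Leibniz's rule with (\ref{eq:gauss}), and the binomial theorem with $v^j\le j!\,e^v$ for $v\ge0$, give respectively
$$
|f_y^{(n)}(u)|\le c\,(|y|+n)^ne^{-\jp{u-y}},\qquad\jp{u}^q\le(|y|+\jp{u-y})^q\le(|y|+q)^qe^{\jp{u-y}}.
$$
Let $s=n+q$ and $\mu>0$. Taking $t=2(|y|+s)$ in the supremum that defines $W_\mu(s)$, we obtain
$$
\jp{u}^q|f_y^{(n)}(u)|\le c\,(|y|+s)^s\le c\,2^{-s}e^{2\mu s^{1/d}}e^{2\mu|y|^{1/d}}W_\mu(s).
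$$
Hence $\|f_y\|_{\omega,\mu}\le c_\mu e^{2\mu|y|^{1/d}}$, with $c_\mu$ independent of $y$.

Since $x\psi'(x)/\psi(x)$ tends to the degree of $\psi$ as $|x|\to\infty$, there is $R>1$ such that $|\psi(x)|\ge2|x|$ and $|x\psi'(x)|\ge\frac32|\psi(x)|$ for $|x|\ge R$. Put $y_m=\psi_m(R)$. Then $|y_m|\ge R$, and the chain rule gives $|\psi_m'(R)|\ge(3/2)^m|y_m|/R$.

Suppose that there are $M,\mu>0$ with $\|f\circ\psi_m\|_{\sigma,1}\le M\|f\|_{\omega,\mu}$ for all $f$ and $m$. Take $h=f_{y_m}\circ\psi_m$ and $n=\lceil|y_m|^{1/d}\rceil\ge2$. Then $\|h\|_\infty\le1$ and
$$
\|h^{(n)}\|_\infty\le Mc_\mu e^{2\mu n}\,W_1(2n)=Mc_\mu e^{2\mu n}(2nd/e)^{2nd}.
$$
By (\ref{eq:kolmogorov}) and $n\le2|y_m|^{1/d}$,
$$
\left(\frac32\right)^m\frac{y_m^2}{R}\le|h'(R)|\le\frac{\pi}{2}\,(Mc_\mu)^{1/n}e^{2\mu}(2nd/e)^{2d}\le M'y_m^2,
$$
where $M'$ does not depend on $m$. This is false for large $m$.
\end{proof}

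\end{document}
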